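# Conditional two-mode transformation without feed-forward: a sign shift beyond 2/27

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study conditional measurement on a passive multiport with several signal modes and ask with what probability a prescribed transformation can be heralded. For arbitrary reference states we give a closed trace formula for the conditional operator, which yields an inequality valid for networks of any size. When each signal mode meets its own beam splitter, we show that the optimal probability of any number-diagonal transformation can be approached, at unit fidelity, with Fourier multiports and photon counting. The results are applied to the conditional sign shift of two modes, whose best known success probability without feed-forward is 2/27 ≈ 0.0741. One non-maximally entangled photon pair and four beam splitters give 0.0847, and larger reference states give more than 0.0897. We also prove that no choice of passive network, reference state and measurement reaches 0.232. The previous upper bound, which assumed single-photon reference states, was 3/4.

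## 1 Introduction

A measurement on one output of a beam splitter transforms the light in the other output. Clausen, Dakna, Knöll and Welsch [1] described this transformation by a non-unitary operator $\hat Y$ and expressed it, for arbitrary reference states, as an $s$-ordered operator product. Conditional operators of multiports were subsequently studied in [2, 3]. Such formulas give $\hat Y$ once the apparatus is specified. Linear-optical quantum computing [4] poses the inverse problem: a gate is prescribed, and the apparatus that heralds it most often is sought.

For the one-mode nonlinear sign shift without feed-forward, the optimal probability is 1/4 even for arbitrary reference states [5, 6]. Much less is known about the two-mode conditional sign shift

$$
\hat V|n_1,n_2\rangle=(-1)^{n_1n_2}|n_1,n_2\rangle,\qquad n_1,n_2\in\{0,1\},\tag{1}
$$

which becomes the controlled-$Z$ gate when applied to one rail of each of two dual-rail qubits. Knill [7] found a realization with probability 2/27 and asked what could be gained from entangled photon pairs. For single-photon reference states he proved the upper bound 3/4 [8]. Numerical searches with up to four unentangled photons did not improve on 2/27 [9]. The gate of Pittman, Jacobs and Franson [10] does use an entangled pair and reaches 1/4, but it needs corrections of the signal that depend on the measurement result. Without them it gives 1/16.

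In this paper we improve both bounds, in the setting of [1, 5, 6]. The network is passive, the reference state and the measurement are arbitrary, and no operation on the signal depends on a measurement result. The reference state is a given resource, so the probability of preparing it is not counted. For the supremum $p_{\rm CS}$ of the probability of heralding (1) exactly, we prove that

$$
0.0897<p_{\rm CS}<0.232 .\tag{2}
$$

The lower bound is obtained with photon counters alone, and one entangled pair is already enough to exceed 2/27.

Section 2 presents the trace formula for the conditional multiport operator. Section 3 gives the photon-counting construction, which is applied to the sign shift in Section 4. The upper bound is proved in Section 5, and Section 6 summarizes the results. Two derivations are given in the appendices.

## 2 The conditional multiport operator

Let $L$ signal modes $\hat a_j$ be mixed with any finite number of reference modes at a lossless multiport. We write

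$$
\|w\rangle=\exp\Big(\sum_j w_j\hat a_j^\dagger\Big)|0\rangle
$$

for unnormalized coherent states, and similarly for the reference modes. For a matrix $X$ with $\|X\|\le1$, let $\hat\Gamma(X)$ be its second quantization, defined by $\hat\Gamma(X)\|w\rangle=\|Xw\rangle$. It satisfies $\|\hat\Gamma(X)\|\le1$ and $\hat\Gamma(X)\hat\Gamma(X')=\hat\Gamma(XX')$. The multiport acts as

$$
\hat U=\hat\Gamma(U),\qquad U=\begin{pmatrix}T&B\\ C&D\end{pmatrix},\tag{3}
$$

where $U$ is unitary and the $L\times L$ block $T$ is the transmittance matrix of the signal modes.

If the reference modes are prepared in $|\Psi_{\rm in}\rangle$ and projected onto $|\Psi_{\rm out}\rangle$, the signal is transformed by

$$
\hat Y=\langle\Psi_{\rm out}|\hat U|\Psi_{\rm in}\rangle .\tag{4}
$$

Both reference states may be entangled. For every $L\times L$ matrix $Z$ with $\|Z\|<1$ we find (see Appendix A)

$$
\det(1-TZ)\,{\rm Tr}\big[\hat Y\hat\Gamma(Z)\big]=\langle\Psi_{\rm out}|\hat\Gamma(\Theta)|\Psi_{\rm in}\rangle,\qquad
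\Theta=D+CZ(1-TZ)^{-1}B .\tag{5}
$$

The matrix $\Theta$ is the transfer function familiar from the theory of contractions [11], and it obeys $\|\Theta\|\le1$. Hence

$$
\Big|\det(1-TZ)\,{\rm Tr}\big[\hat Y\hat\Gamma(Z)\big]\Big|\le1 .\tag{6}
$$

Neither the reference states nor the number of reference modes appears in (6). It is therefore a condition that every realizable $\hat Y$ must satisfy for some $L\times L$ matrix $T$.

Mixed reference states, losses and general measurements lead to the same condition when a gate is to be realized exactly. A mixed state can be purified with one more reference mode, and losses can be represented by reference modes that are not observed. Let $\hat\Pi\le1$ be the sum of the POVM elements of all accepted outcomes, and let $\{|l\rangle\}$ be an orthonormal basis of the reference space. The conditional map then has the Kraus operators

$$
\hat Y_l=\langle l|\hat\Pi^{1/2}\hat U|\Psi_{\rm in}\rangle .
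$$

Suppose that the conditional output is $\hat V|\psi\rangle$ for every $|\psi\rangle$ in a subspace $\mathcal C$ on which $\hat V$ is isometric. Then each $\hat Y_l|\psi\rangle$ is proportional to $\hat V|\psi\rangle$. By linearity, $\hat Y_l=c_l\hat V$ on $\mathcal C$, and the success probability is $p=\sum_l|c_l|^2$. The vector

$$
|\Psi_{\rm out}\rangle=p^{-1/2}\,\hat\Pi^{1/2}\sum_lc_l|l\rangle
$$

has norm at most one, and the operator (4) formed with it satisfies

$$
\hat Y|\psi\rangle=\sqrt p\;\hat V|\psi\rangle,\qquad|\psi\rangle\in\mathcal C .\tag{7}
$$

Upper bounds derived from (6) and (7) thus hold for any measurement and any number of accepted outcomes.

## 3 Realization by photon counting

We now consider networks in which signal mode $j$ meets a single reference mode $\hat b_j$ at a beam splitter of real transmittance $t_j$. All other elements act on reference modes only and can be absorbed in the reference states.

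For one beam splitter, let $f_t(n,k)=\langle n,k|\hat U|n,k\rangle$ be the amplitude for $n$ signal photons and $k$ reference photons to leave with their numbers unchanged. These amplitudes are given by the $s$-ordered formula of [1]. We shall need only

$$
f_t(0,k)=t^k,\qquad f_t(1,k)=t^{k+1}-k(1-t^2)\,t^{k-1}.\tag{8}
$$

For vectors $n$ and $k$ of $L$ photon numbers, put $F(n,k)=\prod_jf_{t_j}(n_j,k_j)$.

Let the target be $\hat V|n\rangle=v_n|n\rangle$, with $|v_n|=1$ and $n$ in a finite set. Denote by $\hat P_k$ the projector onto the photon numbers $k$ in $\hat b_1,\dots,\hat b_L$. Photon-number conservation at each beam splitter gives

$$
\langle n|\hat Y|n\rangle=\sum_k\langle\Psi_{\rm out}|\hat P_k|\Psi_{\rm in}\rangle\,F(n,k).
$$

By the Cauchy–Schwarz inequality, the moduli of the coefficients in this sum add up to at most one. In view of (7), success with probability $p$ requires numbers $\gamma_k$ such that

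$$
v_n=\sum_k\gamma_kF(n,k),\tag{9}
$$

$$
p\le\Big(\sum_k|\gamma_k|\Big)^{-2}.\tag{10}
$$

For one signal mode, this reduction is due to [5, 6, 12], where the measurement is treated as an abstract projection. We show that the right-hand side of (10) can be approached with photon counters, for any $L$, while the gate remains exact.

Take a solution of (9) with finitely many non-zero $\gamma_k$. Form a list $k^{(0)},\dots,k^{(M-1)}$ in which every $k$ with $\gamma_k\neq0$ occurs $m_k\ge1$ times, with equal entries placed next to each other. If only one $k$ occurs, take $M=1$. The $M$ cyclic shifts of this list are then distinct.

We use $M$ registers $q=0,\dots,M-1$ of reference modes $\hat b_{j,q}$. Only register 0 meets the signal, so that $\hat b_{j,0}=\hat b_j$. Let $|K_g\rangle$ be the Fock state in which register $q$ has the photon numbers $k^{(q+g)}$, with indices taken modulo $M$. The reference state is

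$$
|\Psi_{\rm in}\rangle=\mathcal N\sum_{g=0}^{M-1}\frac{\gamma_{k^{(g)}}}{m_{k^{(g)}}}\,|K_g\rangle,\qquad
\mathcal N^{-2}=\sum_k\frac{|\gamma_k|^2}{m_k}.\tag{11}
$$

Behind the beam splitters, the $M$ reference modes with the same index $j$ pass through a Fourier multiport with outputs

$$
\hat d_{j,u}=M^{-1/2}\sum_qe^{2\pi iqu/M}\,\hat b_{j,q},\qquad u=0,\dots,M-1.
$$

Their photon numbers $N_{j,u}$ are counted, and an event is accepted if

$$
\sum_uN_{j,u}=\sum_qk^{(q)}_j\quad\text{for all }j,\qquad\text{and}\qquad
\sum_{j,u}u\,N_{j,u}\equiv0\pmod M .\tag{12}
$$

The first condition says that no beam splitter has transferred a net photon to or from the signal. It therefore turns $|n\rangle|K_g\rangle$ into $F(n,k^{(g)})|n\rangle|K_g\rangle$.

A cyclic shift of the registers multiplies $\hat d_{j,u}^\dagger$ by $e^{\pm2\pi iu/M}$, the sign depending on the direction of the shift. Hence the second condition projects onto the shift-invariant states. This property of Fourier multiports also underlies the teleportation scheme of [4] and the suppression law of [13]. The projection maps every $|K_g\rangle$ to the same vector $M^{-1/2}|\Omega\rangle$, where $|\Omega\rangle=M^{-1/2}\sum_g|K_g\rangle$ is normalized.

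Together, the two conditions give

$$
|n\rangle|\Psi_{\rm in}\rangle\;\longmapsto\;\frac{\mathcal N}{\sqrt M}\sum_k\gamma_kF(n,k)\,|n\rangle|\Omega\rangle=\frac{\mathcal N}{\sqrt M}\,v_n|n\rangle|\Omega\rangle .\tag{13}
$$

The state $|\Omega\rangle$ does not depend on $n$. Every accepted counting pattern therefore heralds $\hat V$ itself, and no correction is needed. The total probability is

$$
p=\Big(\sum_k\frac{M}{m_k}\,|\gamma_k|^2\Big)^{-1}.\tag{14}
$$

As $m_k/M\to|\gamma_k|/\sum_{k'}|\gamma_{k'}|$, this tends to the right-hand side of (10).

The restriction to finitely many $\gamma_k$ costs nothing. Since (9) consists of finitely many equations, the tail of a summable solution can be replaced by an arbitrarily small correction on a fixed finite set of $k$. For given beam splitters, photon counting thus has the same supremum of $p$ as arbitrary measurements.

## 4 Creation of a conditional sign shift

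Let us apply the construction to (1), with $L=2$ and $t_1=t_2=t$. We retain only the reference photon numbers $k=(0,0)$ and $k=(1,1)$. From (8) we have $f_t(1,1)=2t^2-1$, and equations (9) become

$$
\begin{aligned}
\gamma_{00}+t^2\gamma_{11}&=1,\\
t\,\gamma_{00}+t(2t^2-1)\,\gamma_{11}&=1,\\
t^2\gamma_{00}+(2t^2-1)^2\gamma_{11}&=-1 .
\end{aligned}\tag{15}
$$

The second line covers both $n=(1,0)$ and $n=(0,1)$. The first two equations give

$$
\gamma_{00}=\frac{1+2t}{1+t},\qquad\gamma_{11}=-\frac1{t(1+t)} .\tag{16}
$$

With these values the left-hand side of the third equation equals $(-2t^3+3t^2+t-1)/t$. The system is therefore solved if

$$
2t^3-3t^2-2t+1=0 .\tag{17}
$$

This cubic has exactly one root in $(0,1)$, for which

$$
t\approx0.355416,\qquad\gamma_{00}\approx1.26222,\qquad\gamma_{11}\approx-2.07583 .\tag{18}
$$

The simplest scheme has $M=2$. Writing $\hat c_j=\hat b_{j,1}$, we see that the reference state (11) is a single entangled photon pair,

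$$
|\Psi_{\rm in}\rangle=\frac{\gamma_{11}\,\hat b_1^\dagger\hat b_2^\dagger+\gamma_{00}\,\hat c_1^\dagger\hat c_2^\dagger}{\sqrt{\gamma_{00}^2+\gamma_{11}^2}}\;|0\rangle .\tag{19}
$$

The apparatus works as follows:

1. Signal mode $j$ is mixed with $\hat b_j$ at a beam splitter with $t^2\approx0.1263$.
2. The outgoing mode $\hat b_j$ is mixed with $\hat c_j$ at a balanced beam splitter, and the photons in both outputs are counted.
3. An event is accepted if each balanced beam splitter delivers exactly one photon, and the two photons leave both through the sum ports or both through the difference ports.

Its action can be checked directly. The two accepted patterns project onto

$$
\tfrac12(\hat b_1^\dagger\pm\hat c_1^\dagger)(\hat b_2^\dagger\pm\hat c_2^\dagger)|0\rangle,
$$

with equal signs in the two factors. The cross terms contain exactly one photon in the modes $\hat c_j$. They do not contribute, because these modes bypass the signal and carry either zero or two photons. The remaining terms are the same for both patterns. By (15), each pattern applies $\hat V$ with amplitude $\frac12(\gamma_{00}^2+\gamma_{11}^2)^{-1/2}$, so that

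$$
p=\frac1{2(\gamma_{00}^2+\gamma_{11}^2)}\approx\frac1{11.805}\approx0.0847 .\tag{20}
$$

This exceeds $2/27=1/13.5$, with the same number of reference photons as in [7].

More registers match the unequal weights of the two terms better. Equation (14) gives the following values.

| $M$ | $m_{11}$ | $m_{00}$ | reference photons | $p$ |
|---|---|---|---|---|
| 2 | 1 | 1 | 2 | 0.08471 |
| 3 | 2 | 1 | 4 | 0.08894 |
| 8 | 5 | 3 | 10 | 0.08974 |

The last row proves the lower bound in (2). The limit for large $M$ is

$$
p_\infty=\big(|\gamma_{00}|+|\gamma_{11}|\big)^{-2}=\left[\frac{t(1+t)}{1+t+2t^2}\right]^2\approx0.08975 .\tag{21}
$$

With these two beam splitters, no reference state or measurement exceeds (21). To see this, let $\varphi_k=(f_t(0,k),f_t(1,k))$. From (8),

$$
\varphi_k=k\,t^{k-1}\varphi_1-(k-1)\,t^k\varphi_0 .\tag{22}
$$

For $k\ge2$, the moduli of the two coefficients add up to at most $2t+t^2<1$. Applying (22) to both modes replaces any solution of (9) by one supported on $k\in\{0,1\}^2$, without increasing $\sum_k|\gamma_k|$. A solution with this support is unique, because $\det(\varphi_0,\varphi_1)=t^2-1\neq0$. It is therefore (16), and the claim follows from (10).

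## 5 Upper bound on the success probability

We return to an arbitrary multiport with two signal modes, so that $T$ is any $2\times2$ contraction. Put

$$
\nu=2.08,\qquad\kappa=\nu-\nu^{-1},\qquad\mu=2(\nu+1)=6.16 ,\tag{23}
$$

and suppose that (1) is heralded with probability $p\ge\nu^{-2}$. We shall derive a contradiction.

For a $2\times2$ unitary matrix $W$, choose $Z={\rm diag}(z_1,z_2)\,W$ and define

$$
G_W(z_1,z_2)=p^{-1/2}\det(1-TZ)\,{\rm Tr}\big[\hat Y\hat\Gamma(Z)\big].\tag{24}
$$

This function is holomorphic for $|z_1|,|z_2|<1$, and $|G_W|\le\nu$ by (6). Its two factors are

$$
\det(1-TZ)=1-(WT)_{11}z_1-(WT)_{22}z_2+\det(WT)\,z_1z_2
$$

and

$$
{\rm Tr}\big[\hat Y\hat\Gamma(Z)\big]=\sum_{n_1,n_2}z_1^{n_1}z_2^{n_2}\,\langle n_1,n_2|\hat\Gamma(W)\hat Y|n_1,n_2\rangle .
$$

By (1) and (7), the trace equals

$$
\sqrt p\,\big[1+W_{11}z_1+W_{22}z_2-({\rm per}\,W)\,z_1z_2+\dots\big].
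$$

Here ${\rm per}\,W=W_{11}W_{22}+W_{12}W_{21}$, and the dots denote terms divisible by $z_1^2$ or $z_2^2$. The action of $\hat Y$ outside the domain of the gate enters only those terms. With $S=1-T$ we obtain

$$
G_W=1+(WS)_{11}z_1+(WS)_{22}z_2+g_W\,z_1z_2+\dots,\tag{25}
$$

$$
g_W=\det(WT)-{\rm per}\,W-W_{11}(WT)_{22}-W_{22}(WT)_{11}.\tag{26}
$$

Every holomorphic function $1+a_1z_1+a_2z_2+gz_1z_2+\dots$ of modulus at most $\nu$ on this domain satisfies (see Appendix B)

$$
|a_1|+|a_2|\le\kappa,\qquad|g|\le\kappa-\frac{(|a_1|+|a_2|)^2}{\mu}.\tag{27}
$$

We apply (27) for three choices of $W$, using the abbreviations

$$
\Delta=\det S,\quad x=|S_{11}|+|S_{22}|,\quad y=|S_{12}|+|S_{21}|,\quad\varepsilon=2-\kappa .
$$

First, the polar decomposition provides a unitary $W$ with $WS=(S^\dagger S)^{1/2}$. The trace of this matrix is at least $2|\Delta|^{1/2}$, so the first inequality in (27) gives

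$$
|\Delta|\le\kappa^2/4 .\tag{28}
$$

Second, for $W=1$ we have $g_W=\det T-1-{\rm Tr}\,T=\Delta-2$. The second inequality in (27) implies

$$
{\rm Re}\,\Delta\ge\varepsilon+x^2/\mu .\tag{29}
$$

Third, let $W$ exchange the two modes. Then $g_W=-1-\det T=-2+{\rm Tr}\,S-\Delta$, and the linear coefficients in (25) are $S_{21}$ and $S_{12}$. Hence

$$
{\rm Re}\,{\rm Tr}\,S-{\rm Re}\,\Delta\ge\varepsilon+y^2/\mu .\tag{30}
$$

Now add (29) and (30). We use $x\ge{\rm Re}\,{\rm Tr}\,S$ and

$$
x^2+y^2\ge4|S_{11}S_{22}|+4|S_{12}S_{21}|\ge4\,{\rm Re}\,\Delta,
$$

and then apply (29) once more. This gives

$$
x\ge2\varepsilon+\frac{4\,{\rm Re}\,\Delta}{\mu}\ge2\varepsilon+\frac4\mu\Big(\varepsilon+\frac{x^2}\mu\Big).
$$

Since $\kappa<1.5993$ and $\varepsilon>0.4007$, it follows that

$$
x-\frac{4x^2}{\mu^2}\ge\varepsilon\Big(2+\frac4\mu\Big)>1.061 .\tag{31}
$$

On the other hand, (28) and (29) give $x^2\le\mu(\kappa^2/4-\varepsilon)<1.471$, so that $x<1.213$. The left-hand side of (31) increases with $x$ for $x<\mu^2/8$, and at $x=1.213$ it is less than 1.058. This contradicts (31). Every realization of (1) therefore has

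$$
p<2.08^{-2}\approx0.2311,\tag{32}
$$

which proves the upper bound in (2). In particular, the two-mode sign shift cannot attain the probability 1/4 that is available for the one-mode nonlinear sign shift.

## 6 Conclusions

We have treated the inverse of the problem solved in [1]: heralding a prescribed operator with the largest probability, here for several signal modes. The trace formula (5) turns this into a problem about bounded holomorphic functions, from which the reference states and the size of the network have dropped out. For separately coupled signal modes and number-diagonal gates, the construction (11), (12) shows that photon counting is as powerful as an arbitrary measurement.

For the conditional sign shift, the interval known to contain the optimum without feed-forward is now (2). One entangled pair already gives 0.0847, which answers the question about entangled pairs raised in [7] with a strict improvement on 2/27.

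The exact value of $p_{\rm CS}$ remains open, since (21) has been proved optimal only for the beam splitters (18). Our schemes use entanglement, so they do not contradict the numerical evidence [9] that 2/27 is optimal for independent single photons. Finally, the schemes apply unchanged to dual-rail qubits, whereas the bound (32) concerns the two-mode gate (1) and does not cover networks that act on all four rails.

## Appendix A: Derivation of Equation (5)

We first show that $\|\Theta\|\le1$. For a vector $\alpha$ of reference amplitudes, put $v=(1-TZ)^{-1}B\alpha$ and $w=Zv$. Then $Tw+B\alpha=v$ and $Cw+D\alpha=\Theta\alpha$. Unitarity of $U$ gives

$$
|v|^2+|\Theta\alpha|^2=|w|^2+|\alpha|^2 .\tag{A1}
$$

Since $|w|\le|v|$, we obtain $|\Theta\alpha|\le|\alpha|$.

Next take the coherent reference states $|\Psi_{\rm in}\rangle=\|\alpha\rangle$ and $|\Psi_{\rm out}\rangle=\|\beta\rangle$. From (3) and (4),

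$$
\langle z\|\hat Y\|w\rangle=\exp\big(z^\dagger Tw+z^\dagger B\alpha+\beta^\dagger Cw+\beta^\dagger D\alpha\big).\tag{A2}
$$

For $\|Z\|<1$ the operator $\hat\Gamma(Z)$ is of trace class, with trace norm $1/\det[1-(Z^\dagger Z)^{1/2}]$. The trace can therefore be evaluated with coherent states:

$$
\begin{aligned}
{\rm Tr}\big[\hat Y\hat\Gamma(Z)\big]
&=\int\frac{d^{2L}z}{\pi^L}\,e^{-z^\dagger z}\,\langle z\|\hat Y\|Zz\rangle\\
&=e^{\beta^\dagger D\alpha}\int\frac{d^{2L}z}{\pi^L}\,\exp\big[-z^\dagger(1-TZ)z+z^\dagger B\alpha+\beta^\dagger CZz\big]\\
&=\frac{\exp(\beta^\dagger\Theta\alpha)}{\det(1-TZ)} .
\end{aligned}\tag{A3}
$$

The Gaussian integral converges because $\|TZ\|<1$. Since $\exp(\beta^\dagger\Theta\alpha)=\langle\beta\|\hat\Gamma(\Theta)\|\alpha\rangle$, equation (5) holds for coherent states. Both sides of (5) are bounded sesquilinear forms in the two reference states, and coherent states span a dense subspace. Hence (5) holds for all reference states.

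## Appendix B: Derivation of Equation (27)

The first inequality is a form of the Schwarz–Pick lemma. The second is a two-variable version of Carlson's coefficient inequality [14], and we prove it directly.

Let $G=1+a_1z_1+a_2z_2+gz_1z_2+\dots$ satisfy $|G|\le\nu$ for $|z_1|,|z_2|<1$. After rotating the phases of $z_1$ and $z_2$, we may assume $a_1,a_2\ge0$. Put $c=1/\nu$ and

$$
h=\frac{cG-c}{1-c^2G}=\frac{\chi}{1-c\chi},\qquad\chi=\frac{G-1}{\kappa}.\tag{B1}
$$

The function $h$ is the image of $cG$ under an automorphism of the unit disc, so $|h|\le1$. Its expansion is $h=h_1z_1+h_2z_2+\eta z_1z_2+\dots$, with

$$
h_j=a_j/\kappa,\qquad\eta=g/\kappa+2c\,h_1h_2 .\tag{B2}
$$

The Schwarz lemma for $z\mapsto h(z,z)$ gives $h_1+h_2\le1$, which is the first inequality in (27).

Multiplication by $h$ is a contraction on the Hardy space of the bidisc, in which the monomials $z_1^{n_1}z_2^{n_2}$ are orthonormal. Let $e=(z_1+z_2)/\sqrt2$. The compression of this contraction from the span of $\{1,e\}$ to the span of $\{e,z_1z_2\}$ has the matrix

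$$
Q=\begin{pmatrix}b&0\\ \eta&b\end{pmatrix},\qquad b=\frac{h_1+h_2}{\sqrt2}.\tag{B3}
$$

From $\det(1-Q^\dagger Q)=(1-b^2)^2-|\eta|^2\ge0$ and $b\le1$ we obtain $|\eta|\le1-b^2$. Using (B2) and $2h_1h_2\le b^2$, we find

$$
|g|\le\kappa\big[1-(1-c)\,b^2\big]=\kappa-\frac{1-c}{2\kappa}\,(a_1+a_2)^2 .\tag{B4}
$$

Since $(1-c)/\kappa=1/(\nu+1)$, this is the second inequality in (27).
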